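\documentclass[10pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{Poised Matrices Are Hard to Recognize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $m\times(n+1)$ $\{0,1\}$-matrix with $n+1$ nonzero entries is poised if, for all real nodes $\lambda_1<\dots<\lambda_m$, a polynomial $P$ of degree at most $n$ is determined by the values $P^{(j)}(\lambda_i)$ that the matrix marks. P\'olya characterized the $2$-row poised matrices in 1931, and Schoenberg asked in 1966 for a characterization in general. We prove that deciding poisedness is coNP-hard, so Schoenberg's problem has no efficiently checkable answer unless $\mathrm P=\mathrm{NP}$. Hardness holds already for matrices with two odd supported sequences, the first case that the classical theorems do not settle. The same construction shows that recognizing real dope matrices is NP-hard, that the running time $n^{O(m)}$ for deciding poisedness is optimal under the Exponential Time Hypothesis, and that the set of nodes at which interpolation fails can approximate an arbitrary subset of a simplex.
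\end{abstract}

\section{Introduction}
An \emph{incidence matrix} is a $\{0,1\}$-matrix $E=(\epsilon_{ij})_{i\in[1,m],j\in[0,n]}$ with exactly $n+1$ nonzero entries. We call $E$ \emph{singular at} a tuple $\Lambda=(\lambda_1,\dots,\lambda_m)$ of distinct real numbers if some nonzero polynomial $P$ of degree at most $n$ satisfies
$$P^{(j)}(\lambda_i)=0\quad\text{whenever }\epsilon_{ij}=1,$$
and we call $E$ \emph{poised} if it is singular at no increasing tuple. Thus the poised matrices describe the interpolation problems that always have a unique solution. Schoenberg~\cite{Schoenberg} asked in 1966 for a characterization of these matrices, and his question became the central problem of Birkhoff interpolation (see the monograph~\cite{LJR}).

A closely related question asks which patterns of zeros can occur among the derivatives of a polynomial. For $P$ of degree $n$, Alon, Kravitz, and O'Bryant~\cite{AKO} consider the $m\times(n+1)$ matrix $S_P(\Lambda)$ of the signs of the numbers $P^{(j)}(\lambda_i)$, and the $\{0,1\}$-matrix $D_P(\Lambda)$ that has a $1$ wherever such a number vanishes. The matrices that arise from real $P$ and $\Lambda$ are the \emph{signed real dope matrices} and the \emph{real dope matrices}, respectively. Describing the latter is the real case of a classification problem of Nathanson~\cite{Nathanson}.

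For two rows, both Schoenberg's and Nathanson's questions are answered by counting $1$'s in columns~\cite{Polya,AKO}. For more rows, the classical results depend on the following notion. A \emph{sequence} of $E$ is a maximal run of consecutive $1$'s in a row. A sequence that starts in position $(i,j)$ is \emph{supported} if the columns before the $j$-th contain a $1$ above row $i$ and a $1$ below row $i$, and it is \emph{odd} if its length is odd. Poisedness is easy to decide for matrices with at most one odd supported sequence (see Section~\ref{sec:related}). Our main result is that two such sequences suffice to encode the clique problem.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that takes a graph $H$ and an integer $3\le k\le |V(H)|$ and returns an incidence matrix $E$, with $k+3$ rows and exactly two odd supported sequences, and a $\{0,\pm1\}$-matrix $S$ such that the following are equivalent:
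\begin{enumerate}
\item[(i)] $H$ contains a clique of size $k$.
\item[(ii)] $E$ is not poised.
\item[(iii)] $E$ is singular at some tuple of distinct real numbers, not necessarily increasing.
\item[(iv)] $E$ is a real dope matrix.
\item[(v)] $S$ is a signed real dope matrix.
\end{enumerate}
\end{theorem}

The matrices are written out in full here, so the degree $n$ is polynomial in the size of $H$.

\begin{corollary}\label{cor:hard}
Deciding whether an incidence matrix is poised is coNP-hard, and so is deciding whether it is nonsingular at every tuple of distinct real numbers. Recognizing real dope matrices is NP-hard, and so is recognizing signed real dope matrices.
\end{corollary}

Unless $\mathrm P=\mathrm{NP}$, then, no polynomial-time criterion solves Schoenberg's problem or the real case of Nathanson's problem. Unless $\mathrm{NP}=\mathrm{coNP}$, the poised matrices do not even have polynomial-size certificates of poisedness. Since Theorem~\ref{thm:main} uses only $k+3$ rows, it also determines how the difficulty grows with the number of nodes.

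\begin{corollary}\label{cor:eth}
Poisedness of an $m\times(n+1)$ incidence matrix can be decided in time $n^{O(m)}$. Under the Exponential Time Hypothesis, it cannot be decided in time $f(m)\,n^{o(m)}$ for any computable function $f$.
\end{corollary}

Our last result needs no complexity-theoretic hypothesis. Singularity is invariant under affine changes of the variable, so for a matrix $E$ with $k+3$ rows we may always take $\Lambda=(z,0,X,1)$, where $X=(x_1,\dots,x_k)$. Let $\Sing(E)$ be the set of all $X\in\RR^k$ for which $E$ is singular at some such tuple.

\begin{theorem}\label{thm:universal}
Let $k\ge1$ and $\varepsilon>0$, and let $\mathcal C$ be any nonempty subset of the simplex $\{1/2\le x_1\le\dots\le x_k\le1\}$. There is an incidence matrix $E$, with $k+3$ rows and exactly two odd supported sequences, such that $\Sing(E)$ is within Hausdorff distance $\varepsilon$ of $\mathcal C$.
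\end{theorem}

Our matrices consist of a fixed initial block, which contains the two odd sequences, followed by many columns with a single $1$ each. These columns spell out an iterated integral with a nonnegative integrand. We arrange that the matrix is singular for some $z$ essentially when this integral, viewed as a function of $X$, falls below a threshold. We then show that the minima of the integral can be placed at the solutions of a given system of constraints on the ratios $x_i/x_j$.

In Section~\ref{sec:related}, we review earlier work. In Section~\ref{sec:words}, we set up the iterated integrals. In Section~\ref{sec:two}, we construct the matrices and prove the threshold property. In Section~\ref{sec:minima}, we build integrals with prescribed minima. In Section~\ref{sec:proofs}, we deduce the results stated above. We close with some questions in Section~\ref{sec:open}.

\section{Related Work}\label{sec:related}

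\subsection{Schoenberg's Problem}
The subject goes back to Birkhoff~\cite{Birkhoff}; poised matrices are called \emph{order regular} in~\cite{LJR}. A poised matrix must satisfy the P\'olya Condition: for each $r$, the first $r$ columns contain at least $r$ nonzero entries. If equality holds for some $1\le r\le n$, then the problem splits into two smaller ones, so it suffices to study the \emph{indecomposable} matrices, for which all of these inequalities are strict. There are two main general theorems. Atkinson and Sharma~\cite{AS} proved that a matrix satisfying the P\'olya Condition is poised if it has no odd supported sequence. Lorentz~\cite{Lorentz} (see also Karlin and Karon~\cite{KK}) proved that an indecomposable matrix is not poised if one of its rows contains exactly one odd supported sequence. Together these decide every matrix with at most one odd supported sequence, so the number two in Theorem~\ref{thm:main} cannot be lowered unless $\mathrm P=\mathrm{NP}$.

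Lorentz and Zeller~\cite{LZ} discovered that a matrix with two odd supported sequences can be poised, and DeVore, Meir, and Sharma~\cite{DMS} analyzed a family of $3$-row matrices of this kind. Our initial block comes from this family. Gonz\'alez-Vega~\cite{GV} and Rouillier, Safey El Din, and Schost~\cite{RSS} classified small poised matrices using algorithms from real algebraic geometry. We know of no earlier hardness result for the problem.

It matters that the nodes are real. Ferguson~\cite{Ferguson} showed that an indecomposable matrix is nonsingular at all tuples of distinct \emph{complex} numbers only if it describes Hermite interpolation or has at most two nonzero rows.

\subsection{Dope Matrices and Shifted Powers}
Alon, Kravitz, and O'Bryant~\cite{AKO} characterized the $2$-row dope matrices, and Bisain~\cite{Bisain} proved their conjecture that the same condition characterizes the dope matrices of a generic tuple of any length. Corollary~\ref{cor:hard} shows that the situation changes completely once all real tuples are allowed. Garc\'ia-Marco and Koiran~\cite[Section 2]{GMK} showed that $E$ is singular at $\Lambda$ if and only if the polynomials $(x+\lambda_i)^{n-j}$ with $\epsilon_{ij}=1$ are linearly dependent. Hence it is also coNP-hard to decide whether a pattern of exponents guarantees the linear independence of such shifted powers for all distinct real shifts.

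\section{Iterated Integrals}\label{sec:words}
Throughout, logarithms are natural and implied constants are absolute. For $a\in\RR$, let $I_af(t)=\int_a^tf(s)\,ds$. A \emph{word} of length $d$ is a formal product $W=I_{a_1}\cdots I_{a_d}$ in which each $a_j$ is one of the symbols $0,1,x_1,\dots,x_k$. Each choice of $X\in\RR^k$ turns $W$ into an operator on piecewise continuous functions on $\RR$; we suppress $X$ from the notation. Applying $W$ to the constant function $1$ gives the Abel--Goncharov polynomial $G=W1$, which is the unique polynomial satisfying $G^{(d)}=1$ and $G^{(j)}(a_{j+1})=0$ for $0\le j<d$.

A word is \emph{even} if it is a product of factors $I_a^2$. For even $u\ge2$, we have
\begin{equation}\label{eq:kernel}
I_a^uf(t)=\int_{\min(a,t)}^{\max(a,t)}\frac{|t-s|^{u-1}}{(u-1)!}f(s)\,ds.
\end{equation}
So even words preserve nonnegativity on $\RR$, for every $X$. (This is the simplest instance of the Atkinson--Sharma phenomenon.) It follows that if $W$ is even and $G=W1$, then for $0\le j<d$,
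\begin{equation}\label{eq:signs}
\sgn G^{(j)}(t)=\begin{cases}\sgn (t-a_{j+1})&\text{if $j$ is odd,}\\ \sgn |t-a_{j+1}|&\text{if $j$ is even.}\end{cases}
\end{equation}

We measure the size of an even word in two ways. Let $\chi(t)=t^2$ for $0\le t\le 1$ and $\chi(t)=0$ otherwise, and for $X\in\RR^k$ put
$$Z(W)=\int\chi\cdot W\chi.$$
Let $\|f\|$ denote the supremum norm on $[0,1]$. For $X\in[0,1]^k$, let $\|W\|$ denote the corresponding operator norm; note that $\|W\|=\|W1\|\le1$. We will use the word
$$R=I_0^2I_1^2$$
to separate other words from one another.

\begin{lemma}\label{lem:reset}
Let $f\ge0$, and let $W,W'$ be even words.
\begin{enumerate}
\item[(a)] We have $Rf\ge\frac13\left(\int\chi f\right)\chi$ on $\RR$. In particular, $Z(WRW')\ge\frac13Z(W)Z(W')$.
\item[(b)] On $(0,1]$, the function $Rf$ is nondecreasing and $Rf(t)/t^2$ is nonincreasing.
\item[(c)] We have $Rf(1)\le15\,R^2f(1)$.
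\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,1]$, the operator $R$ has the symmetric kernel $\int_0^{\min(s,t)}(t-u)(s-u)\,du$. For $t\le s$ this equals $t^2s/2-t^3/6\ge t^2s^2/3$. Since $Rf\ge0$ everywhere, (a) follows. The function $(Rf)''=I_1^2f$ is nonnegative and nonincreasing on $[0,1]$, and $Rf(t)/t^2=\int_0^1(1-u)(Rf)''(tu)\,du$; this gives (b). By (b) we have $Rf\ge Rf(1)\chi$, and by (a) we have $R\chi\ge\chi/15$; this gives (c).
\end{proof}

\section{Matrices with Two Odd Sequences}\label{sec:two}
Fix $q=10^6$. Let $W=I_{a_1}\cdots I_{a_d}$ be an even word that begins with $R$, and put $n=q+d$. We define $E(W)$ to be the matrix, with rows indexed by the nodes $z,0,x_1,\dots,x_k,1$, that records the $n+1$ conditions
\begin{equation}\label{eq:conditions}
\begin{gathered}
P(z)=P'(z)=\dots=P^{(q-1)}(z)=0,\qquad P^{(q-1)}(0)=0,\qquad P(1)=0,\\
P^{(q+j)}(a_{j+1})=0\quad(1\le j<d).
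\end{gathered}
\end{equation}
It has the form
$$\begin{array}{c|ccccccccccc}
 &0&1&\cdots&q-2&q-1&q&q+1&q+2&q+3&\cdots&n\\ \hline
z&1&1&\cdots&1&1&0&0&0&0&0&0\\
0&0&0&\cdots&0&1&0&1&0&0&*&0\\
x_i&0&0&\cdots&0&0&0&0&0&0&*&0\\
1&1&0&\cdots&0&0&0&0&1&1&*&0
\end{array}$$
All sequences from column $q+2$ onward are even. So the only odd supported sequences are the two $1$'s displayed in the second row.

Next we attach a sign matrix $S(W)$ to $W$. Let $\cI=[1-\frac{2}{3q},1-\frac1{3q}]$, and take an increasing tuple $(z,0,X,1)$ with $X\in\cI^k$. In the row of the node $t$, the entry of $S(W)$ is:
\begin{itemize}
\item in column $q-r$ (for $1\le r\le q$), equal to $0$ if $t=z$ and to $\sgn\big(\frac{r-1}{q-1}-t\big)$ otherwise;
\item in column $q$, equal to $+1$ if $t=z$ and to $-1$ otherwise;
\item in column $q+j$ (for $1\le j<d$), given by~\eqref{eq:signs}; and in column $n$, equal to $+1$.
\end{itemize}
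Since $\cI$ contains no multiple of $1/(q-1)$, the matrix $S(W)$ does not depend on the chosen tuple. Its $0$'s are exactly the $1$'s of $E(W)$.

Let $\xi$ be a random variable with density $q(1-s)^{q-1}$ on $[0,1]$, so that $\EE\xi^j=\binom{q+j}{j}^{-1}\le j!/q^j$. Given $z\ne0,1$, let $Y=z+(1-z)\xi$, let $U$ be uniformly distributed between $z$ and $0$, and define
$$\cL_z(f)=\EE f(Y)-\EE f(U).$$

\begin{lemma}\label{lem:criterion}
Let $G=W1$. The matrix $E(W)$ is singular at a tuple $(z,0,X,1)$ of distinct real numbers if and only if $\cL_z(G)=0$. In this case, $P=I_z^q(G-\EE G(U))$ has degree $n$ and satisfies~\eqref{eq:conditions}.
\end{lemma}

\begin{proof}
Let $\deg P\le n$. The second line of~\eqref{eq:conditions} says that $P^{(q+1)}$ is a multiple of $G'$. Together with the conditions at $z$, this says that $P=I_z^q(cG-c')$ for some constants $c,c'$. For such $P$,
$$P^{(q-1)}(0)=-z\,\big(c\,\EE G(U)-c'\big)\quad\text{and}\quad P(1)=\frac{(1-z)^q}{q!}\big(c\,\EE G(Y)-c'\big).$$
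Both vanish for some $(c,c')\ne(0,0)$ if and only if $\cL_z(G)=0$.
\end{proof}

When $z<0$, we write
$$\alpha=-z,\qquad \kappa=\frac{q\alpha}{1+\alpha},\qquad \pi(x)=\frac q{1+\alpha}\Big(1-\frac x{1+\alpha}\Big)^{q-1}.$$
The parameter $\kappa$ increases with $\alpha$, and $\kappa<2$ implies $\alpha<3/q$. The function $\pi$ is the density of $Y+\alpha$ on $[0,1+\alpha]$. It is decreasing, and $\alpha\pi(0)=\kappa$.

\begin{lemma}\label{lem:range}
Let $G=W1$ and $X\in\RR^k$. If $z>0$, or if $z<0$ and $\kappa\ge2$, then $\cL_z(G)>0$.
\end{lemma}

\begin{proof}
We have $G(0)=G'(0)=0$, and $G''$ is positive except at one point. Suppose that $z>0$. We may take $1-\xi=u^{1/q}$ and $U=zu$, where $u$ is uniform on $(0,1)$. Then $Y=z(1-\xi)+\xi>U>0$, and $G$ is strictly increasing on $[0,\infty)$, so $\cL_z(G)>0$.

Now suppose that $z<0$ and $\kappa\ge2$. For $0<\rho\le\alpha$, let $\zeta_\rho(t)=\max(\rho-\alpha-t,0)$. Then
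$$\rho^{-2}\cL_z(\zeta_\rho)=\int_0^1(1-u)\big(\pi(\rho u)-1/\alpha\big)\,du$$
is a decreasing function of $\rho$. It is positive at $\rho=\alpha$, because
$$\cL_z(\zeta_\alpha)\ge-\EE Y-\frac\alpha2=\frac\alpha2-\frac{1+\alpha}{q+1}>0.$$
So $\cL_z(\zeta_\rho)>0$ for all $\rho$. Finally, $G(t)\ge\int_0^\alpha\zeta_\rho(t)G''(\rho-\alpha)\,d\rho$ for $t\in[z,1]$, with equality for $t\in[z,0]$. Hence $\cL_z(G)>0$.
\end{proof}

In the remaining range of $z$, the sign of $\cL_z(G)$ is decided by a competition between the quadratic term of $G$ and its terms of high degree. We will make the quadratic term reflect the size of a given word $V$ and make the terms of high degree independent of $X$.

\begin{proposition}\label{prop:threshold}
There is an absolute constant $C$ such that the following holds for all sufficiently large integers $M$. Given an even word $V$ of length at most $M$ and a power of two $\tau\in[2^{-M},2^M]$, one can compute in time $M^{O(1)}$ an even word $W$, beginning with $R$, with the following properties.
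\begin{enumerate}
\item[(a)] If $E(W)$ is singular at a real tuple $(z,0,X,1)$, then $z<0$ and $Z(V)\le M^C\tau$.
\item[(b)] If $0<x_1<\dots<x_k<1$ and $\|V\|\le M^{-C}\tau$, then $E(W)$ is singular at $\Lambda=(z,0,X,1)$ for some $z<0$.
\item[(c)] If in addition $X\in\cI^k$, then $D_P(\Lambda)=E(W)$ and $S_P(\Lambda)=S(W)$ for some such $\Lambda$ and some real polynomial $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
The implied constants below do not depend on $C$. We take $C$ large in terms of them, and then take $M$ large.

\medskip\noindent\emph{The construction.}
Let $\ell$ be the length of $V$, and put
$$h=M^2,\qquad J=4h+\ell+2,\qquad \Xi=(R^{h-1}\chi)(1).$$
The number $\Xi$ is rational and computable in time $M^{O(1)}$. Since $R\chi\ge\chi/15$, we have $2^{-J}\le15^{-h}\le\Xi\le1$. For an even integer $K$, write
$$d=J+K,\qquad\omega=\frac{\Xi}{K!},\qquad\sigma(K)=\frac{(1-1/q)^{-d}}{\omega\,d!}.$$
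At $K=2qJ$ we have $\sigma(K)\le(2e^3/K)^J<\tau$. In general, $\sigma(K+2)\le2\sigma(K)$ and $\log\sigma(K)\ge d/q-J\log d$. Let $K$ be the least even integer with $K\ge2qJ$ and $\sigma(K)\ge\tau$. Then
\begin{equation}\label{eq:tuning}
\tau\le\sigma(K)\le2\tau\qquad\text{and}\qquad 2qJ\le d=O(J\log J).
\end{equation}
We take
$$W=R^h\,V\,I_0^2I_1^K,$$
which has length $d$, and we write $G=W1$ and $g=G(1)$.

We have $G=R^{h-1}(Rf)$, where $f=VR\,I_1^{K-2}1\ge0$. Since $\int\chi\cdot I_1^{K-2}1=2/(K+1)!$, two applications of Lemma~\ref{lem:reset}(a) give $Rf\ge\frac{2Z(V)}{9(K+1)!}\chi$. If $X\in[0,1]^k$, then $\|f\|\le\|V\|/K!$, and $Rf\le\|f\|\chi$ on $[0,1]$. Therefore
\begin{equation}\label{eq:g}
g\ge\frac{2Z(V)}{9(K+1)}\,\omega\quad\text{for }X\in\RR^k,\qquad\text{and}\qquad g\le\|V\|\,\omega\quad\text{for }X\in[0,1]^k.
\end{equation}
By Lemma~\ref{lem:range}, we need only consider $z<0$ with $\kappa<2$. Write $G=G_0+G_1$, where $G_0$ consists of the terms of degree less than $J$.

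\medskip\noindent\emph{The terms of low degree.}
We claim that for every $X\in\RR^k$,
\begin{equation}\label{eq:derivatives}
\|G^{(j)}\|\le15\cdot3^jg\qquad(0\le j<J).
\end{equation}
For $0\le i<h$ we have $G^{(4i)}=R^{h-i}f$, so parts (b) and (c) of Lemma~\ref{lem:reset} give $\|G^{(4i)}\|=G^{(4i)}(1)\le15^ig$. The operators $I_0$ and $I_1$ do not increase the norm, so $\|G^{(j)}\|\le15^{\lceil j/4\rceil}g$ for $j\le4h-4$. For the remaining $j$ we use Markov's inequality, which states that $\|p'\|\le2d^2\|p\|$ for every polynomial $p$ of degree at most $d$. Since $\ell\le M$, $h=M^2$, and $d=M^{O(1)}$, it gives
$$\|G^{(j)}\|\le(2d^2)^{\ell+5}\,15^hg\le81^{h-1}g\le3^jg.$$
This proves~\eqref{eq:derivatives}.

The lowest term of $G_0$ is $\frac12G''(0)t^2$, and $\frac12G''(0)\ge g$ by Lemma~\ref{lem:reset}(b). With $\mu=(1+\alpha)/(q+1)$, we compute
$$\cL_z(t^2)=\frac23\Big(\alpha-\frac32\mu\Big)^2+\Big(\frac{2q+2}{q+2}-\frac32\Big)\mu^2\ge\frac1{3q^2}.$$
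Since $-\alpha\le Y\le\xi$ and $\alpha<3/q$, we also have $|\cL_z(t^j)|\le2\alpha^j+j!/q^j\le2\,j!\,(3/q)^j$ for $j\ge2$. By~\eqref{eq:derivatives}, the term of degree $j$ therefore contributes at most $30(9/q)^jg$ in absolute value to $\cL_z(G_0)$. For $q=10^6$, the sum of these bounds over $j\ge3$ is less than $g/(12q^2)$. Hence
\begin{equation}\label{eq:low}
\frac g{4q^2}\le\cL_z(G_0)\le g.
\end{equation}

\medskip\noindent\emph{The terms of high degree.}
The polynomial $G_1=I_0^JI_1^K1$ is nonnegative and does not depend on $X$. As $d$ is even,
$$G_1(-t)=A(t):=\frac1{d!}\sum_{j=J}^d\binom djt^j.$$
Thus $A(\alpha)$ is $(1+\alpha)^d/d!$ times the probability that a binomial random variable with parameters $d$ and $\kappa/q$ is at least $J$. Suppose that $|\kappa-1|\le4/J$. The mean of this variable is at least $2\kappa J$, so the probability is at least $1/2$ by Chebyshev's inequality. Also, $(1+\alpha)^d=(1-\kappa/q)^{-d}=(1-1/q)^{-d}e^{O(d/J)}$. So~\eqref{eq:tuning} gives
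\begin{equation}\label{eq:A}
M^{-O(1)}\tau\omega\le A(\alpha)\le M^{O(1)}\tau\omega\qquad\text{if }|\kappa-1|\le4/J.
\end{equation}

Splitting according to the sign of $Y$, we get
\begin{equation}\label{eq:split}
\cL_z(G_1)=\EE\big[G_1(Y)\mathbf 1_{Y>0}\big]+\frac1{d!}\sum_{j=J}^d\binom dj\int_0^\alpha(\alpha-x)^j\Big(\pi(x)-\frac1\alpha\Big)dx.
\end{equation}
On $[0,1]$ we have $G_1(t)\le t^J/(J!\,K!)$. Since $Y\le\xi$, the first term of~\eqref{eq:split} lies between $0$ and $q^{-J}/K!$, and $q^{-J}/K!\le(2/q)^J\omega\le M^{-C}\tau\omega$. Since $\pi(0)(1-qx)\le\pi(x)\le\pi(0)$, the integral in~\eqref{eq:split} lies between
$$\frac{\alpha^j}{j+1}\Big(\kappa\Big(1-\frac{q\alpha}{j+2}\Big)-1\Big)\qquad\text{and}\qquad\frac{\alpha^j}{j+1}(\kappa-1).$$
Using $q\alpha<3$ and $J\le j\le d$, we conclude that
\begin{align}
\cL_z(G_1)&\ge0&&\text{if }1+4/J\le\kappa<2,\label{eq:pos}\\
\cL_z(G_1)&\le M^{-C}\tau\omega-\frac{A(\alpha)}{J(d+1)}&&\text{if }\kappa=1-1/J.\label{eq:neg}
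\end{align}

\medskip\noindent\emph{Proof of (a).}
Suppose that $\cL_z(G)=0$. By Lemma~\ref{lem:range},~\eqref{eq:low}, and~\eqref{eq:pos}, we have $z<0$ and $\kappa<1+4/J$. As $G_1\ge0$ and $A$ is increasing on $[0,\infty)$,
$$\frac g{4q^2}\le-\cL_z(G_1)\le\EE G_1(U)\le A(\alpha)\le M^{O(1)}\tau\omega.$$
Now~\eqref{eq:g} gives $Z(V)\le M^{O(1)}\tau$.

\medskip\noindent\emph{Proof of (b).}
Here $g\le M^{-C}\tau\omega$ by~\eqref{eq:g}. By~\eqref{eq:low},~\eqref{eq:A}, and~\eqref{eq:neg}, the number $\cL_z(G)$ is negative at $\kappa=1-1/J$. By~\eqref{eq:low} and~\eqref{eq:pos}, it is positive at $\kappa=1+4/J$. So it vanishes for some $z$ with $|\kappa-1|\le4/J$, and Lemma~\ref{lem:criterion} applies.

\medskip\noindent\emph{Proof of (c).}
Take this $z$, and let $c=\EE G(U)$ and $P=I_z^q(G-c)$. We show that $S_P(\Lambda)=S(W)$, which implies $D_P(\Lambda)=E(W)$. The columns after column $q$ are correct by~\eqref{eq:signs}. The row of $z$ is correct because $G$ is strictly decreasing on $[z,0]$, so that $G(z)>c$.

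For the other entries, let $M\to\infty$; all limits below are uniform in $V$, $\tau$, and $X$. We have $\alpha\to\alpha_0:=1/(q-1)$. By~\eqref{eq:derivatives}, $G_0=O(g)$ on $[z,0]$. So $c\ge A(\alpha)/(d+1)-O(g)$, and~\eqref{eq:A} shows that $g/c\to0$. Since $\|G\|=g$, we have $P^{(q)}<0$ on $[0,1]$, so column $q$ is correct.

The positive measure $G(s)\,ds/c$ has mass $\alpha$ on $[z,0]$. For each fixed $\rho\in(0,1)$, its mass on $[\rho z,1]$ tends to $0$, because $g/c\to0$ and $\int_{\rho z}^0G_1\le\rho^J\int_z^0G_1$. So its restriction to $[z,1]$ converges to a point mass of size $\alpha_0$ at $-\alpha_0$. Hence, for $1\le r\le q$ and uniformly in $t\in[0,1]$,
$$\frac{P^{(q-r)}(t)}c=\int_z^t\frac{(t-s)^{r-1}}{(r-1)!}\,\frac{G(s)}c\,ds-\frac{(t-z)^r}{r!}\ \longrightarrow\ \frac{(t+\alpha_0)^{r-1}}{r!}\Big(\frac{r-1}{q-1}-t\Big).$$
For $t\in\{0,1\}\cup\cI$, the limit is bounded away from $0$ unless $(t,r)$ is $(0,1)$ or $(1,q)$. In those two cases, $P^{(q-r)}(t)=0$ by~\eqref{eq:conditions}. So the first $q$ columns are correct when $M$ is large.
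\end{proof}

\section{Words with Prescribed Minima}\label{sec:minima}
We now build the word $V$ out of blocks $I_b^{u_1}I_y^{u_2}$. For $\theta\ge1$ and $1/2\le r\le1$, define
$$\eta(\theta)=\theta\log\theta-(\theta-1)\log(\theta-1),\qquad\psi_\theta(r)=\max\{\theta\log r,\ \log(1-r)+\eta(\theta)\},$$
with $0\log0=0$. Note that $\log\theta\le\eta(\theta)\le1+\log\theta$ and $\psi_1(r)=\log r$. For $t\in\RR$, let $\bar t$ be the point of $[1/2,1]$ nearest to $t$. For $y,b\in\RR$, put
$$r(y,b)=\min(1,\bar y/\bar b),\qquad\Psi_\theta(y,b)=\psi_\theta(r(y,b))+\theta\log\bar b.$$
The next lemma says that $\Psi_\theta$ is the exponential growth rate of a block. It is important that the lower bound holds for all real $y$ and $b$.

\begin{lemma}\label{lem:block}
Let $N$ be large, let $1\le\theta\le N$, and let $0\le v\le N^{10}$. Let $u_1$ and $u_2$ be positive even integers within $3$ of $(\theta-1)v$ and $v$, respectively. Put $u=u_1+u_2$ and $B=I_b^{u_1}I_y^{u_2}$.
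\begin{enumerate}
\item[(a)] For all $y,b\in\RR$, we have $\log(u!\,Z(B))\ge v\Psi_\theta(y,b)-O(\log N)$.
\item[(b)] If $\frac12\le y\le b-\frac1{2N}$ and $b\le1$, then $\log(u!\,\|B\|)\le v\Psi_\theta(y,b)+O(\log N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b'=\bar b$ and $y'=\min(\bar y,\bar b)$. Then
\begin{equation}\label{eq:two}
v\Psi_\theta(y,b)=\max\big\{\theta v\log y',\ (\theta-1)v\log b'+v\log(b'-y')+v\eta(\theta)\big\},
\end{equation}
where the second expression is omitted if $y'=b'$. Stirling's formula gives $\log\binom u{u_2}=v\eta(\theta)+O(\log N)$.

We first prove (a). By~\eqref{eq:kernel},
$$Z(B)=\iiint\chi(s_0)\,\frac{|s_1-s_0|^{u_1-1}}{(u_1-1)!}\,\frac{|s_2-s_1|^{u_2-1}}{(u_2-1)!}\,\chi(s_2)\,ds_2\,ds_1\,ds_0,$$
where $s_1$ lies between $s_0$ and $b$, and $s_2$ lies between $s_1$ and $y$. Call $(t_0,t_1,t_2)\in[0,1]^3$ a \emph{path} if it lies in this closed domain and both of its \emph{steps} $|t_1-t_0|$ and $|t_2-t_1|$ are at least $N^{-12}$. Given a path, restrict each $s_i$ to an interval of length $N^{-25}$ with endpoint $t_i$, extending toward $t_1$ for $i=0,2$ and toward $t_0$ for $i=1$. The resulting box lies in the domain and in $[0,1]^3$. On it, each step is at least $1-2N^{-13}$ times the corresponding step of the path. Since $u\le2N^{11}$, we obtain
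\begin{equation}\label{eq:path}
u!\,Z(B)\ge N^{-O(1)}\binom u{u_2}|t_1-t_0|^{u_1}|t_2-t_1|^{u_2}.
\end{equation}

Suppose that the second expression in~\eqref{eq:two} is strictly larger than the first. Then $r=y'/b'$ satisfies $1-r>1/(10N)$, since otherwise $\log(1-r)+\eta(\theta)<-1<\theta\log r$. So $b'-y'\ge1/(20N)$. In particular $b'>1/2$ and $y'=\bar y<1$, which imply $b\ge b'$ and $y\le y'$. Thus $(0,b',y')$ is a path, and~\eqref{eq:path} gives (a).

Otherwise, we find a path with steps $y'u_1/u$ and $y'u_2/u$. If $y'>1/2$, then $y,b\ge y'$, and we take $(0,y'u_1/u,y')$. If $y'=1/2$, we take $t_2=\frac12$, then $t_1=\frac12\pm\frac{u_2}{2u}$ on the side of $t_2$ away from $y$, and then $t_0=t_1\pm\frac{u_1}{2u}$ on the side of $t_1$ away from $b$. Since $\binom u{u_2}(u_1/u)^{u_1}(u_2/u)^{u_2}\ge1/(u+1)$, in both cases~\eqref{eq:path} gives $u!\,Z(B)\ge N^{-O(1)}(y')^u$, as needed.

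For (b), note that $I_y^{u_2}1=(t-y)^{u_2}/u_2!$. By~\eqref{eq:kernel}, the function $B1$ is decreasing on $[0,b]$, and splitting the integral at $y$ gives
$$B1(0)=\int_0^b\frac{s^{u_1-1}}{(u_1-1)!}\,\frac{(s-y)^{u_2}}{u_2!}\,ds\le\frac{y^u}{u!}+\frac{b^{u_1}(b-y)^{u_2}}{u_1!\,u_2!}.$$
For $t\in[b,1]$ we have $B1(t)\le I_y^u1(t)=(t-y)^u/u!\le y^u/u!$, because $y\ge1/2$. Comparing with~\eqref{eq:two} proves (b).
\end{proof}

Each $\psi_\theta$ with $\theta>1$ consists of two concave arcs that meet at a convex corner. We now combine these functions so that the corners fall at prescribed points and all have the same height. Call a set $T$ \emph{$N$-admissible} if it is a nonempty set of rational numbers in $(1/2,1)$ with denominators at most $N$. Such a set has at most $N^2$ elements, and they lie in $[\frac12+\frac1{2N},1-\frac1N]$.

\begin{lemma}\label{lem:wells}
Let $T=\{r_1<\dots<r_s\}$ be $N$-admissible. There are real numbers $1\le\theta_l\le N$ and $v_l>0$ with $\sum_{l=1}^sv_l=1$, and a real number $c=O(N)$, such that the function
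$$\phi_T(r)=\psi_1(r)+\sum_{l=1}^sv_l\psi_{\theta_l}(r)-c$$
vanishes on $T$ and satisfies $\phi_T(r)\ge\frac12\dist(r,T)^2$ for $1/2\le r\le1$. These numbers can be computed to within $N^{-20}$ in time $N^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\Delta(\theta,r)=\theta\log r-\log(1-r)-\eta(\theta)$. As a function of $\theta$, the quantity $\Delta(\theta,r_l)$ is positive at $1$, is negative at $N$, and has derivative at most $\log r_l\le-1/N$. Let $\theta_l$ be its root. Since $\Delta$ increases with $r$, we have $\psi_{\theta_l}(r)=\theta_l\log r$ for $r\ge r_l$ and $\psi_{\theta_l}(r)=\log(1-r)+\eta(\theta_l)$ for $r\le r_l$. Put $r_0=1/2$ and $r_{s+1}=1$. For any choice of the $v_l$, it follows that on $[r_l,r_{l+1}]$,
$$\phi_T(r)=\beta_l\log r+\gamma_l\log(1-r)+\text{constant},\qquad\text{where}\quad\beta_l=1+\sum_{i\le l}v_i\theta_i,\quad\gamma_l=\sum_{i>l}v_i.$$

Let $\mu_0=1$, and for $1\le l<s$ let
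$$\mu_l=\frac{\log(1-r_l)-\log(1-r_{l+1})}{\log r_{l+1}-\log r_l}.$$
By Cauchy's Mean Value Theorem, $\mu_l=\rho/(1-\rho)$ for some $\rho\in(r_l,r_{l+1})$. So $\mu_0<\mu_1<\dots<\mu_{s-1}\le N$. We choose the $v_l=\gamma_{l-1}-\gamma_l$ by setting
$$\gamma_0=1,\qquad\gamma_l=\frac{\mu_{l-1}+\theta_l}{\mu_l+\theta_l}\,\gamma_{l-1}\quad(1\le l<s),\qquad\gamma_s=0.$$
Then the $v_l$ are positive and sum to $1$. Induction on $l$ gives $\beta_l=\mu_l\gamma_l$ for $0\le l<s$, and hence $\phi_T(r_l)=\phi_T(r_{l+1})$ for $1\le l<s$. Choose $c$ so that this common value is $0$; then $c=O(N)$.

For the lower bound, note that $\beta_l\ge1$, so $\phi_T''\le-1$ on each piece. For $1\le l<s$, this gives $\phi_T(r)\ge\frac12(r-r_l)(r_{l+1}-r)$ on $[r_l,r_{l+1}]$. On $[1/2,r_1]$ we have
$$\phi_T(r)=\log\frac{r(1-r)}{r_1(1-r_1)}\ge r(1-r)-r_1(1-r_1)\ge(r_1-r)^2,$$
and on $[r_s,1]$ we have $\phi_T(r)=\beta_s\log(r/r_s)\ge r-r_s$. Each of these bounds is at least $\frac12\dist(r,T)^2$.

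Finally, the $\theta_l$ can be found by bisection. The other numbers are given by the explicit formulas above, in which all denominators are at least $N^{-2}$. So $O(\log N)$ bits of working precision suffice.
\end{proof}

Combining the last two lemmas with Proposition~\ref{prop:threshold} gives the general form of our construction. We use the convention $x_{k+1}=1$.

\begin{theorem}\label{thm:encoding}
Let $N$ be sufficiently large, let $1\le k\le N$, and let $T_{ij}$ be an $N$-admissible set for each $1\le i<j\le k+1$. In time $N^{O(1)}$ one can compute an even word $W$, beginning with $R$, with the following properties.
\begin{enumerate}
\item[(a)] If $X\in\Sing(E(W))$, then $\dist(x_i/x_j,T_{ij})<\frac1{2N}$ for all $i<j$.
\item[(b)] If $x_i/x_j\in T_{ij}$ for all $i<j$, then $E(W)$ is singular at some increasing tuple $\Lambda=(z,0,X,1)$. If moreover $X\in\cI^k$, then $E(W)$ is a real dope matrix and $S(W)$ is a signed real dope matrix.
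\end{enumerate}
\end{theorem}

\begin{proof}
For $X\in\RR^k$, define
$$F(X)=\sum_{1\le i<j\le k}\phi_{T_{ij}}\big(r(x_i,x_j)\big)+2N^2\sum_{j=1}^k\phi_{T_{j,k+1}}\big(r(x_j,1)\big).$$
We expand $F$ using the identities
$$\psi_\theta(r(x_j,1))=\Psi_\theta(x_j,1)\qquad\text{and}\qquad\psi_\theta(r(x_i,x_j))=\Psi_\theta(x_i,x_j)-\theta\,\Psi_1(x_j,1).$$
The only functions that receive negative contributions are the $\Psi_1(x_j,1)$, and the total coefficient of each of them is at least $2N^2-k(N+1)\ge0$. Therefore
$$F(X)+c^*=\sum_{l=1}^Lv_l\,\Psi_{\theta_l}(y_l,b_l),$$
where $L=O(N^4)$, $c^*=O(N^4)$, $0\le v_l\le2N^2$, $1\le\theta_l\le N$, and each of $y_l,b_l$ is one of the symbols $x_1,\dots,x_k,1$.

Let $B_l$ be a block as in Lemma~\ref{lem:block} with $(\theta,v,y,b)=(\theta_l,N^7v_l,y_l,b_l)$. Let $\Omega$ be the product of the factorials of the lengths of these blocks, and put
$$V=B_1RB_2R\cdots RB_L.$$
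This is an even word of length $O(N^{14})$. Lemmas~\ref{lem:reset}(a) and~\ref{lem:block}(a) show that
\begin{equation}\label{eq:lower}
\log(\Omega\,Z(V))\ge N^7\big(F(X)+c^*\big)-O(N^4\log N)\qquad\text{for all }X\in\RR^k.
\end{equation}
If $X$ is as in (b), then $F(X)=0$, $\frac12<x_1<\dots<x_k<1$, and $x_j-x_i\ge\frac1{2N}$ for all $i<j$. Since $\|R\|\le1$, Lemma~\ref{lem:block}(b) then gives
\begin{equation}\label{eq:upper}
\log(\Omega\,\|V\|)\le N^7c^*+O(N^4\log N).
\end{equation}
Compute a power of two $\tau$ with
$$\log(\Omega\tau)=N^7c^*+N^5/10+O(1).$$
Then $|\log\tau|=O(N^{14}\log N)$, so we may apply Proposition~\ref{prop:threshold} with $M=N^{15}$. Let $W$ be the resulting word.

If $X$ is as in (b), then~\eqref{eq:upper} gives $\|V\|\le M^{-C}\tau$. So (b) follows from parts (b) and (c) of the proposition.

If $X\in\Sing(E(W))$, then $Z(V)\le M^C\tau$, and~\eqref{eq:lower} gives $F(X)<1/(8N^2)$. By Lemma~\ref{lem:wells}, $\dist(r(x_i,x_j),T_{ij})<\frac1{2N}$ for all $i<j\le k+1$. In particular, every $r(x_i,x_j)$ lies strictly between $1/2$ and $1$. Taking $j=k+1$ shows that $\bar x_i=x_i$ for all $i$. It follows that $r(x_i,x_j)=x_i/x_j$ for all $i<j$, which proves (a).
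\end{proof}

\section{Cliques and Singular Sets}\label{sec:proofs}
We will twice use the following observation. Suppose that $X$ satisfies the conclusion of Theorem~\ref{thm:encoding}(a), and let $x_i'$ be an element of $T_{i,k+1}$ nearest to $x_i$. For $i<j\le k$, we have $x_i<x_j$ and $x_j'>1/2$, so $|x_i/x_j-x_i'/x_j'|\le2/N$. Hence
\begin{equation}\label{eq:round}
\dist(x_i'/x_j',T_{ij})<3/N.
\end{equation}
To encode a graph, we use the standard device of labeling the vertices by a Sidon-type set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ have vertex set $\{1,\dots,\nu\}$. Since $k\ge3$, we may add isolated edges and assume that $\nu$ is large and that $H$ has an edge. Put $\Pi=\nu^2$ and $N=4\Pi^2$. By the Prime Number Theorem, there are primes $p_1<\dots<p_\nu$ with $p_v/\Pi\in\cI$ for all $v$. Apply Theorem~\ref{thm:encoding} to the sets
$$T_{i,k+1}=\{p_v/\Pi:1\le v\le\nu\},\qquad T_{ij}=\{p_u/p_v:u<v,\ uv\text{ is an edge of }H\}\quad(j\le k),$$
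and return $E=E(W)$ and $S=S(W)$.

If $v_1<\dots<v_k$ form a clique, then $x_i=p_{v_i}/\Pi$ satisfies all of the hypotheses of Theorem~\ref{thm:encoding}(b). So (i) implies (ii), (iv), and (v). Each of these three statements implies (iii), since the $0$'s of $S$ are the $1$'s of $E$.

Finally, assume (iii). After an affine change of variable, we obtain some $X\in\Sing(E)$. By~\eqref{eq:round}, there are vertices $v_1,\dots,v_k$ such that each $p_{v_i}/p_{v_j}$ with $i<j$ is within $3/N<\Pi^{-2}$ of some $p_u/p_v\in T_{ij}$. Both fractions have denominators less than $\Pi$, so they are equal. As $p_u$ and $p_v$ are distinct primes, $(v_i,v_j)=(u,v)$. Thus $v_1,\dots,v_k$ form a clique.
\end{proof}

Corollary~\ref{cor:hard} follows from the NP-hardness of the clique problem.

\begin{proof}[Proof of Corollary~\ref{cor:eth}]
After deleting zero rows, we may assume that $m\le n+1$. The matrix $E$ is singular at $\Lambda$ if and only if the determinant of the associated linear system vanishes. This determinant is an integer polynomial in $\lambda_1,\dots,\lambda_m$ of degree $O(n^2)$ whose coefficients have $n^{O(1)}$ bits, and it can be computed by interpolation in time $n^{O(m)}$. Renegar's algorithm~\cite{Renegar} decides whether $s$ polynomial equations and inequalities of degree at most $D$ in $m$ variables have a real solution, in time $(sD)^{O(m)}$ times a polynomial in the bit length of the coefficients. This gives the upper bound.

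In Theorem~\ref{thm:main} we have $m=k+3$ and $n=\nu^{O(1)}$, where $\nu=|V(H)|$. So an algorithm with running time $f(m)\,n^{o(m)}$ would detect $k$-cliques in time $f(k+3)\,\nu^{o(k)}$. Chen, Huang, Kanj, and Xia~\cite{CHKX} showed that this contradicts the Exponential Time Hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Choose a finite set $\mathcal A$ of rational points in the interior of the simplex, within Hausdorff distance $\varepsilon/2$ of $\mathcal C$, with the following property: if $a,a',a''\in\mathcal A$ and $i<j\le k$ satisfy $a_i/a_j'=a_i''/a_j''$, then $a=a'=a''$. This is possible because the property excludes only finitely many nontrivial polynomial equations in the coordinates of the points. Let $T_{ij}=\{a_i/a_j:a\in\mathcal A\}$, where $a_{k+1}=1$. Apply Theorem~\ref{thm:encoding} with $N$ large in terms of $\mathcal A$ and $\varepsilon$, and let $E=E(W)$.

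Part (b) of that theorem gives $\mathcal A\subseteq\Sing(E)$. Conversely, let $X\in\Sing(E)$. For each $i$, there is some $a^{(i)}\in\mathcal A$ with $|x_i-a^{(i)}_i|<\frac1{2N}$. For large $N$, the inequality~\eqref{eq:round} forces $a_i^{(i)}/a_j^{(j)}\in T_{ij}$ for all $i<j\le k$, so the points $a^{(i)}$ all coincide. Hence $X$ is within $\varepsilon/2$ of $\mathcal A$.
\end{proof}

Taking $\mathcal C$ to be a single interior point gives non-poised matrices that are singular only when $X$ lies in an arbitrarily small ball. In particular, these matrices are nonsingular whenever two of the nodes $0,x_1,\dots,x_k,1$ are sufficiently close together, which is the regime examined by the classical method of coalescence~\cite{KK,LJR}.

\section{Open Problems}\label{sec:open}
Non-poisedness is expressible in the existential theory of the reals, so it belongs to the class $\exists\RR$. We have proved that it is NP-hard, but we have not determined its exact complexity. Our construction locates the nodes only to inverse-polynomial precision, and an $\exists\RR$-hardness proof would seem to require much more.

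\begin{problem}
Is non-poisedness in NP? Is it $\exists\RR$-complete?
\end{problem}

Theorem~\ref{thm:universal} controls the position of $\Sing(E)$ but not its finer structure.

\begin{problem}
Does every finite simplicial complex have the homotopy type of some set $\Sing(E)$?
\end{problem}

By Corollary~\ref{cor:eth}, poisedness can be decided in polynomial time for each fixed number of rows, so our results leave room for a combinatorial description of the poised $3$-row matrices. They also do not cover the \emph{almost Hermitian} matrices, in which every sequence outside of one row begins in the first column.

\begin{problem}
Can poisedness be decided in polynomial time for almost Hermitian matrices with arbitrarily many rows?
\end{problem}

\end{document}
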